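# A Short Proof of a 2k + 4 Bound for the k-Server with Preferences Problem on Uniform Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Server with Preferences Problem, a request either accepts every server or names the one that has to serve it. Castenow, Feldkord, Knollmann, Malatyali and Meyer auf der Heide gave a lower bound of $2k-1$ and an upper bound of $2k+14$ on the deterministic competitive ratio for uniform metrics. We give a short, self-contained proof of the upper bound and improve it to $2k+4$. Our algorithm keeps a single first-in-first-out queue of requests and has no phases. The analysis consists of two invariants and two counting arguments.

## 1 Introduction

Suppose that $k$ virtual machines migrate between the nodes of a network and that all migrations are equally expensive. Some jobs can run on whichever machine is brought to their node, while others depend on one particular machine. Minimizing the number of migrations without knowing the future jobs is the *$k$-Server with Preferences Problem* on a uniform metric [1].

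If no job names a machine, this is paging, and the best deterministic competitive ratio is $k$ [6]. With preferences, an algorithm can cover all the right locations and still pay, because it covers them with the wrong servers. Castenow et al. [1] show that this raises the ratio to at least $2k-1$. Their main upper bound nearly matches it: a deterministic algorithm achieves $2k+14$. Their argument takes nine lemmas, a table of fifteen cases for the transitions of servers between sets, and a charging scheme that reaches across phases.

### 1.1 Our Results

We prove the upper bound with $2k+4$ in place of $2k+14$ (Theorem 1). As in [1], it holds for every $k$, every uniform metric and every input, it has no additive term, and the algorithm is $k$-defensive. The proof uses no earlier result. We do not revisit the lower bounds or the other algorithms of [1].

Our algorithm, RELAY, pays at most $2$ for each of two kinds of events. A *miss* is a page fault of first-in-first-out (FIFO) paging. A *swap* corrects the identity of the server on a location. The usual analysis of FIFO allows $k$ misses per move of the optimal solution, so the difficulty lies in the swaps.

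Apart from two swaps per optimal move, every swap goes back to a miss that the optimal solution answered with *two* servers at once. Our main observation is that the analysis of FIFO can count such a miss twice at no extra cost. These swaps and all misses therefore share one budget of $k$ per optimal move.

RELAY is not the algorithm DEF of [1], and some change to DEF is necessary. For one of the tie-breaking orders that [1] permits, DEF as printed has a ratio of at least $7k/3-6$ (Section 4). That section plays no part in the proof of Theorem 1.

### 1.2 Related Work

The $k$-Server Problem is due to Manasse, McGeoch and Sleator [5]. For paging, Sleator and Tarjan [6] showed that FIFO is $k$-competitive. Lemma 3 adapts their argument. It also uses the standard fact that serving $k+d$ distinct pages costs at least $d$, which appears in the analysis of the marking algorithm by Fiat et al. [3].

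Our problem was studied independently of [1] under the name *All-or-One Paging*. Haney [4] obtained a lower bound of $2k-1$ and an upper bound of $3k$. Chrobak et al. [2] treat laminar families of cache slots, where their deterministic bound again gives $3k$ for our problem. We know of no earlier argument for $2k+O(1)$ other than that of [1].

We borrow two ideas from these works. From [1] we take the defensive rule and its tie-break: a general request is given to the server that was most recently named on its location. From [2] we take the approach of first deciding what to keep in the cache and then rearranging the slots accordingly.

## 2 Model and Notation

**The Problem.** Servers $1,\dots,k$ stand on locations of a metric space in which distinct locations have distance $1$. Several servers may share a location. Requests $r_1,r_2,\dots$ arrive at times $1,2,\dots$, and each must be answered before the next is revealed. A *general* request $(*,v)$ is answered by any server on location $v$. A *specific* request $(j,v)$ is answered only by server $j$ on $v$. The cost $C(\cdot)$ of a solution is its number of moves. The online algorithm and the optimal offline solution OPT start in the same configuration.

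**Additional Notation.** We encode the initial configuration by $k$ *initial requests*: at time $j-k$, server $j$ is specifically requested on its initial position. Nothing moves before time $1$. We write $o_t(j)$ for the position of OPT's server $j$ when OPT answers $r_t$.

Following [1], $p(j)$ is the current position of the algorithm's server $j$, and $p^*(j)$ is the location of the latest specific request for $j$. An algorithm is *$k$-defensive* if it answers a general request on an unoccupied location $v$ by a server $j$ with $p^*(j)=v$ whenever there is one.

Two requests are *compatible* if they have the same location and do not name two different servers. Equivalently, one server on one location can answer both.

## 3 A 2k + 4 competitive Algorithm for Uniform Metrics

**Theorem 1.** *The deterministic online algorithm RELAY is $k$-defensive. On every uniform metric and for every input,*
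$$C(\mathrm{RELAY})\le(2k+4)\,C(\mathrm{OPT}).$$

### 3.1 The Algorithm RELAY

RELAY stores $k$ past requests, called *entries*, in a queue $Q$. Each entry is *held* by a different server, which stands on the entry's location. The holder of a specific entry need not be the server that the entry names. At the start, $Q$ contains the initial requests with the oldest in front, each held by the server it names.

> **RELAY: Request $r$ arrives on location $v$**
>
> 1. If $r$ is general and some server stands on $v$, stop.
> 2. If $Q$ has an entry $e$ compatible with $r$, replace $e$ by $r$ at the same place in $Q$. Otherwise, remove the front entry $e$ and append $r$ at the back. In both cases, let $s$ be the server that held $e$.
> 3. If $r$ is specific, let $j$ be the server it names. If $r$ is general, let $j$ be the server with $p^*(j)=v$ that was specifically requested most recently. If there is no such server, let $j=s$.
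> 4. If $j\ne s$, move $s$ to $p(j)$ and hand the entry of $j$ over to $s$. In any case, move $j$ to $v$ and let it hold $r$.

By Line 3, RELAY is $k$-defensive. We call $r$ a *miss* if it is appended in Line 2, and a *swap* if it replaces a compatible entry and $j\ne s$. A general request that passes Line 1 finds no entry on its location, so it is a miss. Hence every swap is specific.

No request costs more than $2$. A replacement with $j=s$ costs nothing, since $s$ already stands on $v$. Thus
$$C(\mathrm{RELAY})\le 2\,(\#\text{misses}+\#\text{swaps}).\tag{1}$$

### 3.2 The Analysis

We record two invariants and then bound the two terms of (1).

**Lemma 2.**

*(a) The entries of $Q$ are pairwise incompatible at all times. In particular, no entry survives the arrival of a specific request compatible with it.*

*(b) If server $j$ holds an entry on $p^*(j)$, it keeps that entry until the entry leaves $Q$ or $j$ is specifically requested.*

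*Proof.* (a) The initial requests are pairwise incompatible, and a miss is incompatible with all entries. Any other request that enters $Q$ has the form $(j,v)$. It is compatible only with entries $(j,v)$ and $(*,v)$, and any two of those are compatible with each other. By induction, $Q$ contains just one of them, and that one is replaced. The second sentence follows because every specific request enters $Q$.

(b) Server $j$ hands over its entry only if Line 3 chooses it and $j\ne s$. For a general request, this requires $p^*(j)$ to be unoccupied. But $j$ stands there. ∎

**On the Number of Misses.** Let
$$S_t=\{(i,o_t(i)) : \text{server } i \text{ of OPT answers } r_t\}.$$
For a specific request, $S_t$ is a single pair. For a general request, it contains one pair for each server that OPT has on the requested location. Each $S_t$ is nonempty, and incompatible requests have disjoint sets. We call a miss $r_t$ *double* if $|S_t|\ge2$.

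**Lemma 3.** $\#\text{misses}+\#\text{double misses}\le k\cdot C(\mathrm{OPT})$.

*Proof.* Let $t_1<t_2<\dots$ be the times of the misses, and put $t_n=n$ for $1-k\le n\le0$. Fix $n\ge1$. Right before $t_n$, the $k$ places of $Q$ are those created at times $t_{n-k},\dots,t_{n-1}$. A replacement puts a later request into a place, so all $k$ entries arrived at time $t_{n-k}$ or later.

These entries and the miss $r_{t_n}$ are pairwise incompatible. Hence there are at least $k+|S_{t_n}|$ distinct pairs $(i,o_t(i))$ with $t_{n-k}\le t\le t_n$. Exactly $k$ pairs are present at time $t_{n-k}$, and every further pair needs a move of its own. So OPT makes at least $|S_{t_n}|$ moves during $(t_{n-k},t_n]$.

Each move lies in at most $k$ of these intervals. Therefore $\sum_{n\ge1}|S_{t_n}|\le k\cdot C(\mathrm{OPT})$. Every miss contributes at least $1$ to this sum, and every double miss at least $2$. ∎

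**On the Number of Swaps.** Next we trace every swap back to a move of OPT or to a double miss.

**Lemma 4.** $\#\text{swaps}\le 2\,C(\mathrm{OPT})+\#\text{double misses}$.

*Proof.* Consider a swap $r_t=(j,v)$, and let $t'<t$ be the time of the previous specific request for $j$.

*Case 1: OPT moves $j$ during $(t',t]$.* Charge the swap to such a move. For a fixed server these intervals are disjoint, so no move is charged twice in this case.

Outside Case 1, OPT keeps $j$ on $v$ throughout $[t',t]$. Thus $r_{t'}=(j,v)$, and $p^*(j)=v$ from $t'$ to $t$. Let $r_{t''}=(i,v)$ be the last specific request on $v$ before $t$, so that $t'\le t''<t$.

*Case 2: OPT moves a server away from $v$ during $(t'',t]$.* Charge the swap to such a move. For a fixed location these intervals are disjoint, so no move is charged twice in this case either.

*Case 3: Neither case applies.* Then OPT keeps both $i$ and $j$ on $v$ throughout $[t'',t]$. Let $r_\tau$ be the entry that the swap replaces. It is $(j,v)$ or $(*,v)$. We show that it is a double miss.

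- *Line 3 did not choose $j$ at time $\tau$.* The request $r_{t'}$ is compatible with $r_\tau$, so $t'\le\tau$ by Lemma 2(a). Had $j$ received $r_\tau$, it would still hold it right before $t$ by Lemma 2(b), and $r_t$ would not be a swap.
- *The request $r_\tau$ is a general miss, and $t''<\tau$.* By the first point, $r_\tau$ is not $(j,v)$. So it is $(*,v)$ and entered $Q$ as a miss. It is compatible with the specific request $r_{t''}$, so $t''<\tau$ by Lemma 2(a).
- *We have $i\ne j$.* At time $\tau$, the latest specific request on $v$ was $(i,v)$, and $p^*(j)=v$. If $i=j$, Line 3 would have chosen $j$.

Hence $S_\tau$ contains the two distinct pairs $(i,v)$ and $(j,v)$. Charge the swap to the double miss $r_\tau$. The swap removes $r_\tau$ from $Q$, so no miss is charged twice. ∎

**On the Competitive Ratio.** It remains to add the two bounds.

*Proof of Theorem 1.* By (1), Lemma 4 and Lemma 3,
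$$
\begin{aligned}
C(\mathrm{RELAY})&\le 2\,\bigl(\#\text{misses}+\#\text{double misses}+2\,C(\mathrm{OPT})\bigr)\\
&\le(2k+4)\,C(\mathrm{OPT}). \qquad ∎
\end{aligned}
$$

## 4 DEF can have a Competitive Ratio of at least 7k/3 − 6

This section explains why we replace DEF instead of analyzing it again. It refers to the pseudocode in Section 6.1 of the arXiv version of [1].

Within a phase, DEF puts specifically requested servers into $F$, servers sent by the defensive rule into $D$, and other servers sent to general requests into $G$. The remaining servers are candidates. All servers begin a phase in the candidate set $C_1$. A server of $D$ joins a second candidate set $C_2$ when a specific request brings another server to its location. If a server leaves a location that it covered for $G$ or $D$, DEF covers that location again at once.

To select a candidate, DEF prefers servers of $C_1$ that the defensive rule would not choose, then the rest of $C_1$, and then $C_2$. A request that needs a move while no candidate is left starts a new phase. So does a specific request that moves a server of $F$. Ties among candidates may be broken in any order, and [1] assumes FIFO.

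**Theorem 5.** *Let $k=3n$ with $n\ge2$. Suppose that DEF breaks ties by FIFO and that the servers enter $C_1$ in index order when a phase starts. Then its competitive ratio on the uniform metric with $k+1$ locations is at least $7k/3-6$. This exceeds $2k+14$ for $k\ge63$.*

*Proof.* Call the servers $a_1,\dots,a_n,b_1,\dots,b_n,c_1,\dots,c_n$ in index order. Servers $a_i$ and $b_i$ start on $v_i$, and $c_i$ starts on a location $w_i$ that is never requested. Call the other $n+1$ locations *free*. The input consists of rounds, each of which starts in the following state:

- For every $i$, both $a_i$ and $b_i$ stand on $v_i=p^*(a_i)=p^*(b_i)$, and $a_i$ was specifically requested more recently. The $c_i$ stand on distinct locations.
- $F=\{a_x,b_x\}$ for some $x$, and all other servers are in $C_1$ in index order.
- An offline solution has $a_i$ and $b_i$ on $v_i$, and its servers $c_i$ cover a set $U$ of $n$ free locations.

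To reach this state, request $(b_i,v_i),(a_i,v_i)$ for all $i$. Then request $a_1$ on a free location, followed by $(a_1,v_1),(b_1,v_1),(a_1,v_1)$. The offline solution pays $n+2$ for this and for covering $U$.

A round has five steps, in which $i$ runs through the indices other than $x$ in increasing order.

1. Issue general requests on the locations of $U$. DEF sends the $n-1$ servers $b_i$ and then the first $a_i$.
2. Request each $(*,v_i)$. Server $a_i$ returns and joins $D$, and the next $a$-server takes its place. After the last one, $c_1$ does.
3. Request each $(b_i,v_i)$. Server $b_i$ returns, $a_i$ joins $C_2$, and the next $c$-server takes the place of $b_i$. Afterwards $C_1$ is empty.
4. Request $(*,u)$ for the free location $u\notin U$. DEF sends the first $a_i$.
5. Request each $(a_i,v_i)$. Server $a_i$ returns, and the next server of $C_2$ moves to $u$. The last of these requests, say for $a_y$, finds no candidate left, so $a_y$ returns in a new phase. Finally, request $(b_y,v_y),(a_y,v_y)$.

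The offline solution serves the round by moving one $c$-server to $u$. The starting state then holds again, with $y$ in place of $x$.

For $i\ne x$, DEF moves $a_i$ four times and $b_i$ twice. The order of the requests in Step 1 determines which location of $U$ each $c$-server receives. Since $n\ge2$, we can choose it so that all $n$ of them move. DEF therefore pays $6(n-1)+n=7k/3-6$ per round, against an offline cost of $1$. Repeating the round proves the theorem. ∎

In [1], the servers that pass through $C_2$ and $G$ into $F$, as in Step 5, are matched to distinct other servers to pay for this detour. In our example they all visit the same location $u$, and the matching fails. The example depends on the chosen order and on DEF giving no priority to a candidate that already stands on the requested location. We make no claim about variants of DEF that differ in these respects.

## 5 Closing Remarks

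Together with the lower bound of [1, 4], Theorem 1 places the optimal deterministic ratio on uniform metrics between $2k-1$ and $2k+4$. We leave the exact value open. The term $4$ comes from Cases 1 and 2 of Lemma 4, which may each charge one swap to the same move.

If OPT may start in a different configuration, it saves at most $k$ moves. Theorem 1 then holds with an additive term of $(2k+4)k$.
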